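\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}

\title{Long-Run Capital Taxation when the Elasticity of Intertemporal Substitution Exceeds One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study optimal capital taxes in Judd's economy of capitalists and workers, in continuous time and with positive public spending, without assuming that the optimum converges. If the capitalists' elasticity of intertemporal substitution $\psi$ lies in $(1,2]$, the optimum is unique and does converge, whatever the welfare weight and the initial capital. The limit is either the zero-tax steady state or a trap in which capital is taxed and workers consume nothing. The trap can occur only if its tax rate is at most $\rho(\sqrt{\psi}-\sqrt{\psi-1})^2$, where $\rho$ is the discount rate. The bound is sharp: for every $\psi>1$, if the rate is below it, the trap is reached from an interval of initial stocks. An elasticity above one therefore does not by itself imply a zero long-run tax.
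\end{abstract}

\section{Introduction}

The best-known result on capital taxation, due to \citet{Judd1985} and \citet{Chamley1986}, is that capital should go untaxed in the long run. Judd's version is especially strong because it covers a government that cares only about workers who own no capital. It is, however, conditional: the tax vanishes \emph{if} the optimal allocation and its multipliers converge to an interior steady state.

Whether they do depends on the capitalists' elasticity of intertemporal substitution (EIS). \citet{SW2020} prove that when the EIS is below one, a government that maximizes workers' welfare taxes capital forever. For an EIS above one they report that the tax converges to zero, on the strength of local analysis and numerical solutions. To our knowledge, the global question has remained open. The planner's problem has two state variables and, in its usual form, a nonconvex constraint. Even concave problems with two states can have optimal cycles \citep{BN1979}. The open case matters, since calibrations of savers' behavior often set the EIS at $1.5$ \citep{BY2004} or $2$ \citep{Barro2009}.

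This paper approaches the question with an idea of \citet{FST2022}. They observe that everything a saver expects about the future affects current consumption through a single continuation value. Under homotheticity the direction of the effect depends only on whether the EIS exceeds one. We take this continuation value, measured in units of wealth, as the planner's second state variable.

There are three results. First, if the EIS $\psi$ lies in $(1,2]$, the optimum is unique and converges. This holds for general concave technologies and workers' utilities, every welfare weight, and every initial stock above the feasible minimum. The limit is either the zero-tax steady state or a \emph{trap}, a low capital stock at which output just covers public spending and the capitalists' return.

Second, the trap is impossible if the tax rate $\tau_g$ that it entails exceeds $\bar\tau=\rho(\sqrt\psi-\sqrt{\psi-1})^2$. Judd's conclusion then holds with no convergence hypothesis. With Cobb--Douglas production and conventional parameters, it suffices that public spending be below 68\% of steady-state output.

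Third, for every $\psi>1$, if $\tau_g<\bar\tau$ then the optimum enters the trap from an interval of initial stocks. The statement that the tax tends to zero whenever the EIS exceeds one is therefore false in general, and our threshold cannot be improved. We do not prove convergence for $\psi>2$.

Two facts drive the analysis. The continuation value turns out to be a power mean of order $\psi-1$ of future capital stocks, which makes the planner's problem concave when $\psi\le2$. In addition, the optimal dynamics shrink areas in the plane of states, which leaves no room for a cycle.

\paragraph{Related Literature.} \citet{KLS1993} pointed out that the optimal tax in Judd's model need not converge to zero. \citet{Lansing1999} obtained nonzero long-run taxes with logarithmic utility. \citet{Reinhorn2019} showed that unit elasticity is the only way for an \emph{interior} steady state to carry a nonzero tax; our trap is not interior. The closest work is \citet{SW2020}, who found the same limit, with vanishing workers' consumption, when the EIS is below one. Their main analysis is in discrete time, whereas we follow Judd in using continuous time.

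Forward-looking state variables in policy problems go back to \citet{KP1980}. The global stability theorems of \citet{CS1976} and \citet{BS1976} require curvature to be large relative to discounting, which we do not assume. Our area argument is a version of the Bendixson--Dulac criterion. The estimate behind it adapts the comparison with minimum-energy control from linear-quadratic theory \citep{KS1972}. The supporting lemmas use standard ideas of \citet{Mangasarian1966} and \citet{BS1979}.

\paragraph{Outline.} Section \ref{sec:example} studies one saver. Section \ref{sec:model} states the model and results, and Section \ref{sec:app} applies them to two technologies. Section \ref{sec:imp} discusses what they do and do not imply, and Section \ref{sec:conc} concludes. Proofs are in the appendices.

\section{EIS and Saving: A One-Agent Example}\label{sec:example}

A capitalist with wealth $k$ faces a path of after-tax returns $r$ and maximizes $\int_0^\infty e^{-\rho t}U(C)\,dt$. Here $U(C)=C^{1-\sigma}/(1-\sigma)$ and $\sigma=1/\psi$. Throughout the paper $\psi>1$. Her choice is described by the budget, Euler, and transversality conditions
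\begin{equation}\label{eq:cap}
\dot k=rk-C,\qquad \dot C/C=\psi(r-\rho),\qquad e^{-\rho t}C^{-\sigma}k\to0 .
\end{equation}
We ask how much she consumes if returns are set to induce a given path of wealth.

\begin{prop}\label{prop:saver}
Let $k$ be positive, bounded, and locally absolutely continuous. Exactly one pair $(r,C)$ satisfies \eqref{eq:cap}. It has
\begin{equation}\label{eq:X}
\frac Ck=\rho\Big(\frac Xk\Big)^{1-\psi},\qquad
X(t)=\Big(\int_0^\infty\psi\rho e^{-\psi\rho s}k(t+s)^{\psi-1}\,ds\Big)^{\frac1{\psi-1}},
\end{equation}
and her utility from date $t$ on is $U(\rho X(t))/\rho$.
\end{prop}
\begin{proof}
See Appendix \ref{pf:saver}.
\end{proof}

Thus $X$ is the wealth that would make her equally well off at the constant return $\rho$. The first formula is the continuous-time form of Corollaries 1 and 3 of \citet{FST2022}: the consumption rate has elasticity $1-\psi$ with respect to the continuation value of a unit of wealth. The second formula shows why the value $2$ matters. A power mean of order $\psi-1$ is concave exactly when $\psi\le2$.

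A first-order calculation, not used in the proofs, explains the threshold $\bar\tau$. Start from a constant stock with marginal product $\rho+\tau$ and add a small amount $\Delta(t)=\varepsilon e^{st}$. Output rises by $(\rho+\tau)\Delta$ and investment by $s\Delta$. By \eqref{eq:X}, the capitalist's consumption rises by $\psi\rho(\rho-s)\Delta/(\psi\rho-s)$. What remains for others is
\[
\Big(\tau-\frac{s(\rho-s)}{\psi\rho-s}\Big)\Delta .
\]
If they consume none of the increment, it grows at a rate $s$ that makes this zero. That rate is their effective return on saving. For $\tau>0$, a solution $s\in(0,\rho)$ exists if and only if $\tau$ is at most
\[
\bar\tau:=\max_{0<s<\rho}\frac{s(\rho-s)}{\psi\rho-s}=\rho\big(\sqrt\psi-\sqrt{\psi-1}\big)^2 .
\]
The return to everyone but the capitalist can therefore be below $\rho$ even though the marginal product is above it.

\section{Model and Main Results}\label{sec:model}

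\subsection{Model Primitives}

Capitalists behave as in Section \ref{sec:example}. Workers supply labor inelastically, hold no assets, and consume $c$. Their utility $u$ is twice continuously differentiable on $(0,\infty)$, with $u'>0>u''$, $u'(0+)=\infty$, and $u'(\infty)=0$. We set $u(0)=u(0+)\ge-\infty$.

Output net of depreciation and public spending is $F(k)=f(k)-\delta k-g$, where $f(0)=0$ and $g>0$. We assume that $F$ is continuous on $[0,\infty)$, twice continuously differentiable on $(0,\infty)$ with $F''<0$, and negative for large $k$. We also assume that
\[
\pi(k):=F(k)-\rho k
\]
is positive somewhere. Then $\pi$ has two zeros $k_g<k_h$ and a maximizer $k^*$ between them, with $F'(k^*)=\rho$. Write
\[
c^*=\pi(k^*),\qquad \tau_g=F'(k_g)-\rho>0 .
\]

The government taxes wealth at the rate $\tau(t)=F'(k(t))-r(t)$, which is unrestricted. It balances its budget with transfers to workers, which may be negative. Wages and transfers then sum to $F(k)-rk$.

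\begin{defn}
An \emph{equilibrium} from $k_0$ is a path $(k,C,c,r)$, with $k,C>0$ locally absolutely continuous and $c\ge0$, that satisfies $k(0)=k_0$, \eqref{eq:cap}, and $c+C+\dot k=F(k)$. Given a weight $\gamma\ge0$, it is \emph{optimal} if it maximizes $\int_0^\infty e^{-\rho t}[u(c)+\gamma U(C)]\,dt$ among equilibria from $k_0$.
\end{defn}

Let $k_{\min}$ be the infimum of the stocks from which an equilibrium exists. The constant path at $k_g$ shows that $k_{\min}\le k_g$.

\subsection{Main Results: The EIS and the Long-Run Tax}

\begin{thm}\label{thm:conv}
Let $1<\psi\le2$, $\gamma\ge0$, and $k_0>k_{\min}$. There is a unique optimal equilibrium, and as $t\to\infty$ either
\begin{enumerate}
\item[(a)] $(k,C,c,\tau)\to(k^*,\rho k^*,c^*,0)$, or
\item[(b)] $(k,C,c,\tau)\to(k_g,\rho k_g,0,\tau_g)$.
\end{enumerate}
If $\tau_g>\bar\tau$, then (a) holds.
\end{thm}
\begin{proof}
See Appendix \ref{pf:conv}.
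\end{proof}

The next result shows that the last condition is needed. It holds for every EIS above one.

\begin{thm}\label{thm:trap}
Let $\psi>1$, $\gamma\ge0$, and $\tau_g<\bar\tau$. There is $\varepsilon>0$ such that from every $k_0\in(k_g,k_g+\varepsilon)$ there is a unique optimal equilibrium, and it satisfies (b).
\end{thm}
\begin{proof}
See Appendix \ref{pf:trap}.
\end{proof}

The intuition is that of Section \ref{sec:example}. Near $k_g$ the economy can grow only if workers give up consumption. When $\tau_g<\bar\tau$, their return from doing so is below the discount rate, and the planner prefers to let them consume the small surplus.

\subsection{The Optimum as a Planar Flow}\label{sec:flow}

In this subsection and the appendices we measure time so that $\rho=1$. Let $Y=(k,X)$, $p=\psi/(\psi-1)$, $z=(k/X)^{\psi-1}$, and $e_1=(1,0)$. By Proposition \ref{prop:saver}, $C=zk$, and equilibria correspond to the bounded positive solutions of $\dot Y=G(Y)-ce_1$ with $c\ge0$, where
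\[
G_1(Y)=F(k)-k^\psi X^{1-\psi},\qquad G_2(Y)=p\big(X-k^{\psi-1}X^{2-\psi}\big).
\]
Welfare is $J+\gamma U(X(0))$, where $J=\int_0^\infty e^{-t}u(c)\,dt$. It is convenient to let the planner waste capital and deliver more than she has promised.

\begin{defn}
A \emph{plan} is a bounded right-continuous path $Y$ in $(0,\infty)^2$, with $\inf X>0$, and a locally integrable $c\ge0$, such that for all $s<t$
\[
k(t)-k(s)\le\int_s^t(G_1(Y)-c),\qquad X(t)-X(s)\ge\int_s^tG_2(Y).
\]
The value $W(k,X)$ is the supremum of $J$ over plans with $k(0)\le k$ and $X(0)\ge X$.
\end{defn}

For $1<\psi\le2$, $G_1$ is concave and $G_2$ is convex. Plans then form a convex set, and $W$ is concave. With costate $P=(\lambda,-m)$, the \emph{canonical system} is
\begin{equation}\label{eq:can}
\dot Y=G(Y)-ce_1,\qquad u'(c)=\lambda,\qquad \dot P=P-DG(Y)^\top P .
\end{equation}
Its vector field is continuously differentiable where $k,X,\lambda>0$. Define
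\[
\omega=mX^\sigma,\qquad j=\frac{mX}{\lambda k}=\frac{\omega}{\lambda C^\sigma}.
\]
Here $\omega$ is the current Pareto weight on capitalists, and $j$ is the social value of their marginal consumption relative to the workers'. With $r=(F(k)-c)/k$ and $\tau=F'(k)-r$, differentiation gives
\begin{align}
\dot\lambda/\lambda&=1-F'(k)+\psi z(1-j),\label{eq:lam}\\
\dot\omega&=(\psi-1)z\lambda C^\sigma(1-j),\label{eq:om}\\
\frac{dj}{dt}&=j\tau+z(1-j)(\psi-1-\psi j)
=j(\tau-z\bar\tau)+z\big(\sqrt\psi\,j-\sqrt{\psi-1}\big)^2.\label{eq:j}
\end{align}

Let $\cO$ be the interior of $\{W>-\infty\}$, and let $Y^*=(k^*,k^*)$.

\begin{prop}\label{prop:flow}
Let $1<\psi\le2$.
\begin{enumerate}
\item[(i)] $W$ is continuously differentiable on $\cO$, where $\nabla W=(\lambda,-m)$ has $\lambda>0$ and $m\ge0$. Moreover $Y^*\in\cO$ and $\nabla W(Y^*)=u'(c^*)(1,-1)$.
\item[(ii)] On $\cD=\{Y\in\cO:m>0\}$, $\nabla W$ is locally Lipschitz. On each compact subset of $\cD$, the eigenvalues of $-D^2W$, where it exists, are bounded and bounded away from zero.
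\item[(iii)] The flow $\varphi_t$ of $\Phi(Y)=G(Y)-(u')^{-1}(W_k(Y))e_1$ maps $\cD$ into itself for $t\ge0$. Along its orbits, $(Y,\nabla W(Y))$ solves \eqref{eq:can}.
\item[(iv)] For $\gamma\ge0$ and $k_0>k_{\min}$ there is a unique optimal equilibrium. For $t>0$ it is an orbit of $\Phi$ in $\cD$.
\end{enumerate}
\end{prop}
\begin{proof}
See Appendix \ref{app:reg}.
\end{proof}

The main step is that this flow shrinks areas.

\begin{prop}\label{prop:area}
Let $1<\psi\le2$. No compact set $R\subset\cD$ of positive area contains the backward orbit of each of its points.
\end{prop}
\begin{proof}
See Appendix \ref{pf:area}.
\end{proof}

The divergence of $\Phi$ contains the marginal product of capital, which expands areas, and the workers' marginal propensity to consume out of capital, which contracts them. Up to boundary terms, the first averages at most $\rho$, by \eqref{eq:lam} and \eqref{eq:om}. The second averages more than $\rho$, by concavity.

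\section{Applications}\label{sec:app}

\subsection{Cobb--Douglas Production}

\begin{cor}\label{cor:cd}
Let $f(k)=k^\alpha$ with $0<\alpha<1$, let $\delta>0$ and $1<\psi\le2$, and put $\mu=(\rho+\delta)/(\rho+\delta+\bar\tau)$. If
\[
g/f(k^*)<\mu^{\alpha/(1-\alpha)}(1-\alpha\mu),
\]
the optimal tax tends to zero for all $\gamma\ge0$ and $k_0>k_{\min}$. Under the reverse strict inequality, it tends to $\tau_g>0$ from an interval of initial stocks.
\end{cor}
\begin{proof}
See Appendix \ref{pf:cd}.
\end{proof}

The bound increases with $\mu$ on $(0,1)$, and $\bar\tau<\rho$. With $\alpha=0.3$, $\rho=0.05$, and $\delta=0.1$, we have $\mu>3/4$, so the bound exceeds $0.68$ for every $\psi\in(1,2]$. At these parameters the trap requires spending near $0.7f(k^*)$, the most that any steady state can finance.

\subsection{A Bounded Marginal Product}

Small spending does not exclude the trap in general. Let $f(k)=ak/(1+k)$ with $\delta>0$ and $\rho<a-\delta\le\rho+\bar\tau$. Our assumptions hold for all small $g>0$, and $\tau_g<a-\delta-\rho\le\bar\tau$. Theorem \ref{thm:trap} then applies however small $g$ is.

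\section{Implications for the Zero-Tax Result}\label{sec:imp}

For $1<\psi\le2$, Judd's conclusion holds from every initial stock if $\tau_g>\bar\tau$, and fails from some if $\tau_g<\bar\tau$. The criterion involves only the discount rate, the EIS, and one marginal product. It does not involve the workers' utility or the welfare weight. Since $\bar\tau$ decreases in $\psi$, a higher EIS shrinks the set of economies with a trap.

Several questions remain. For $\psi>2$, $G_2$ is no longer convex. Theorem \ref{thm:trap} still applies, but we have not excluded cycles. We do not determine whether the trap occurs when $\tau_g=\bar\tau$ exactly, and we do not treat $g=0$ or caps on the tax rate. Finally, the convergence proof relies on the topology of planar flows and does not carry over to discrete time.

\section{Conclusion}\label{sec:conc}

Summarizing future taxes by the capitalists' continuation value makes Judd's problem concave for an EIS between one and two. In that range the convergence that the zero-tax theorem assumes can be proved, provided that one explicit inequality holds. When the inequality is reversed, a positive tax can be optimal forever at any EIS above one.

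\appendix
\section{Omitted Proofs}

Appendix \ref{app:reg} uses only Proposition \ref{prop:saver}. Proposition \ref{prop:area} uses only Appendix \ref{app:reg}, and the theorems use both.

\subsection{Proof of Proposition \ref{prop:saver}}\label{pf:saver}

We keep $\rho$ general here. Let $V=\rho k^\psi/C$, and use the budget constraint to define $r$. The Euler equation is then equivalent to $\dot V=\psi\rho(V-k^{\psi-1})$. Since $C^{-\sigma}k=(V/\rho)^\sigma$, transversality is equivalent to $e^{-\psi\rho t}V\to0$. The only solution is the forward integral $V=X^{\psi-1}$, which gives \eqref{eq:X}.

Next, $x=C^{-\sigma}k$ satisfies $\dot x=\rho x-C^{1-\sigma}$. Hence $\int_0^\infty e^{-\rho s}C(t+s)^{1-\sigma}ds=x(t)=(\rho X(t))^{1-\sigma}/\rho$. \qed

\subsection{Proof of Theorem \ref{thm:conv}}\label{pf:conv}

Proposition \ref{prop:flow} gives existence and uniqueness. Let $Y(t)$ be the optimal orbit. By Lemma \ref{lem:exist} and \eqref{eq:X}, it stays in a compact subset of $(0,\infty)^2$.

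\paragraph{Step 1: Geometry.} At a rest point of $\Phi$ in $\cD$, we have $z=1$ and constant costates. Then \eqref{eq:om} gives $j=1$, and \eqref{eq:lam} gives $F'(k)=1$. So $Y^*$ is the only rest point.

The inside of a Jordan curve in $\cD$ lies in $\cD$. Indeed, each inside point lies on a segment parallel to the $X$-axis with both ends on the curve, $\cO$ is convex, and $m=-W_X$ is nondecreasing in $X$. By Proposition \ref{prop:area}, there are thus no periodic orbits in $\cD$ and no orbits homoclinic to $Y^*$.

\paragraph{Step 2: If the orbit meets a compact transversal segment in $\cD$ twice, it converges to $Y^*$.} Take two consecutive meetings. They occur at distinct points, as there are no periodic orbits. The arc between them and part of the segment form a Jordan curve, which bounds a compact region $R\subset\cD$. The flow crosses the segment in one direction only, so $R$ is either backward or forward invariant. Proposition \ref{prop:area} excludes the first case. The orbit therefore remains in $R$.

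By the Poincar\'e--Bendixson theorem \citep[Chapter VII]{Hartman1964}, the limit set of a forward orbit confined to a compact set with at most one rest point is that point, or is a periodic orbit, or contains a homoclinic orbit. Step 1 leaves only $\{Y^*\}$.

\paragraph{Step 3: If the orbit has a limit point in $\cO$, it converges to $Y^*$.} Let $Y(t_n)\to\hat Y\in\cO$ with $t_n\to\infty$. Suppose that $m(\hat Y)=0$. By \eqref{eq:om}, the solution of \eqref{eq:can} through $(\hat Y,\nabla W(\hat Y))$ has $m<0$ a short time $h$ earlier. By continuous dependence, $m(t_n-h)<0$ for large $n$, which is impossible. So $\hat Y\in\cD$.

The limit set is connected. If it is not $\{Y^*\}$, it therefore contains a point of $\cD\setminus\{Y^*\}$. The orbit crosses a short transversal at that point infinitely often, and Step 2 gives a contradiction.

If $Y\to Y^*$, continuity of $\nabla W$ gives $c\to c^*$ and $r\to1$, which is (a). From now on, suppose that the orbit has no limit point in $\cO$.

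\paragraph{Step 4: $X$ converges.} Let $I=\{x:(x,x)\in\cO\}$, an open interval containing $k^*$. The concave function $x\mapsto W(x,x)$ has derivative $\lambda-m$, which vanishes at $k^*$. Thus $m\ge\lambda>0$ on the segment $\Sigma=\{(x,x):x\in I,\ x>k^*\}$, and $\Sigma\subset\cD$. On $\Sigma$ we have $\Phi_2=0$ and $\Phi\ne0$, so $\Sigma$ is transversal.

Suppose that $\liminf X<\limsup X$. Each of these numbers is a limit of values of $X$ at arbitrarily late times with $\dot X=0$. At such times $k=X\in I$. Neither number lies in $I$, because there is no limit point in $\cO$. They are therefore the two endpoints of $I$. But then the orbit meets $\Sigma$ infinitely often, and Step 2 gives a contradiction. Hence $X\to x$ for some $x>0$.

\paragraph{Step 5: $k\to x\in\{k_g,k_h\}$ and $\lambda\to\infty$.} The function $V=X^{\psi-1}$ converges and satisfies $\dot V=\psi(V-k^{\psi-1})$. So the average of $k^{\psi-1}$ over $[t,t+h]$ tends to $x^{\psi-1}$ for each $h>0$. Since the derivative of $k^{\psi-1}$ is bounded above, $k\to x$. Thus $z\to1$ and $\int_t^{t+1}c\to\pi(x)$, so $\pi(x)\ge0$.

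Constant plans show that $W(x',x')>-\infty$ whenever $\pi(x')>0$. Since $Y^*\in\cO$, convexity gives $(k_g,k_h)\subset I$. As $x\notin I$, we must have $x\in\{k_g,k_h\}$.

By \eqref{eq:lam}, $\dot\lambda/\lambda$ is bounded above. If $\lambda(t_n)$ were bounded along some $t_n\to\infty$, then $c$ would be bounded away from zero on the intervals $[t_n,t_n+1]$. This contradicts $\int_t^{t+1}c\to0$. Hence $\lambda\to\infty$, $c\to0$, and $\tau\to F'(x)-1$.

It follows that
\begin{equation}\label{eq:notabove}
j\le1\text{ at arbitrarily late times.}
\end{equation}
Otherwise $\omega$ would eventually decrease by \eqref{eq:om}, and $\lambda=\omega/(jC^\sigma)$ would be bounded.

\paragraph{Step 6: $x\ne k_h$.} Suppose that $x=k_h$, so that $\tau$ has a negative limit. For large $t$, \eqref{eq:j} shows that $dj/dt$ is below a negative constant whenever $j\in[1-\sigma,1]$. By \eqref{eq:notabove}, eventually $j<1-\sigma$. Then \eqref{eq:lam} gives $\liminf\dot\lambda/\lambda\ge2-F'(k_h)>1$, so $e^{-t}\lambda\to\infty$.

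Now apply \eqref{eq:ver} of Lemma \ref{lem:suff} with the constant plan at $Y^*$. By concavity, $-P(T)\cdot(Y^*-Y(T))\le W(Y(T))-W(Y^*)$, which is bounded above by Lemma \ref{lem:exist}. So $\int_0^Te^{-t}\lambda(c^*-c)\,dt$ is bounded above in $T$. Since $c\to0$, this is a contradiction.

\paragraph{Step 7: Conclusion.} We have shown that (b) holds if (a) does not. If (b) holds and $\tau_g>\bar\tau$, then \eqref{eq:j} gives $\liminf\frac{d}{dt}\log j\ge\tau_g-\bar\tau>0$. Thus $j\to\infty$, contradicting \eqref{eq:notabove}. \qed

\subsection{Proof of Theorem \ref{thm:trap}}\label{pf:trap}

We construct solutions of \eqref{eq:can} that stay near $Y_g=(k_g,k_g)$ and then verify that they are optimal.

\paragraph{Step 1: A neighborhood.} We have $G(Y_g)=0$ and
\[
DG(Y_g)=\begin{pmatrix}1+\tau_g-\psi&\psi-1\\-\psi&\psi\end{pmatrix}.
\]
The trace is $1+\tau_g$ and the determinant is $\psi\tau_g$, so both eigenvalues have positive real part. Hence there are an inner-product norm and constants $a,b>0$ such that, for $Y\ne Y_g$ near $Y_g$,
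\begin{equation}\label{eq:source}
\frac d{dt}\|Y-Y_g\|\ge a\|Y-Y_g\|-bc .
\end{equation}

Let $\bar\jmath=\sqrt{1-\sigma}\in(1-\sigma,1)$. At $Y=Y_g$ and $c=0$, we have $z=1$, $\tau=\tau_g\in(0,\bar\tau)$, and
\[
1-F'(k)+\psi z(1-\bar\jmath)>-\bar\tau+\psi-\sqrt{\psi(\psi-1)}=\sqrt{\psi(\psi-1)}-(\psi-1)>0 .
\]
Choose a closed ball $B$ about $Y_g$ and $\bar c>0$ so small that, for $Y\in B$ and $c\in[0,\bar c]$, inequality \eqref{eq:source} holds, its right side is positive on $\partial B$, and
\begin{equation}\label{eq:box}
0<\tau<z\bar\tau,\qquad 1-F'(k)+\psi z(1-\bar\jmath)>0 .
\end{equation}
Choose $\underline\lambda\ge u'(\bar c)$ with $\gamma X^{1-\sigma}/(\underline\lambda k)<\bar\jmath$ on $B$.

\paragraph{Step 2: Some solution stays in $B$.} Fix $\lambda_0\ge\underline\lambda$. For each $Y(0)\in B$, solve \eqref{eq:can} with $\lambda(0)=\lambda_0$ and $m(0)=\gamma X(0)^{-\sigma}$. Then $j(0)\in[0,\bar\jmath)$.

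While $Y\in B$, the conditions $\lambda\ge\lambda_0$ and $j\in[0,\bar\jmath)$ persist. Indeed, under them $c\le\bar c$, and $\dot\lambda/\lambda$ exceeds a positive constant by \eqref{eq:lam} and \eqref{eq:box}. By \eqref{eq:j}, $dj/dt$ is positive at $j=0$ and negative at $j=\bar\jmath$. The costate equation is linear, so the solution exists for as long as $Y\in B$.

A solution that reaches $\partial B$ exits transversally. If every solution exited, the exit point would be a continuous retraction of $B$ onto $\partial B$, which is impossible (this is Wa\.zewski's argument). So some solution stays in $B$ forever. Along it, $c$ decreases to zero. Moreover
\begin{equation}\label{eq:close}
\|Y(t)-Y_g\|\le bc(t)/a\quad\text{for all }t,
\end{equation}
since otherwise \eqref{eq:source} would drive $Y$ out of $B$. This solution is an equilibrium that satisfies (b).

\paragraph{Step 3: Optimality.} By \eqref{eq:j} and \eqref{eq:box}, $dj/dt$ exceeds a positive constant while $j\le1-\sigma$. So eventually $j>1-\sigma$, and $\limsup\dot\lambda/\lambda\le1-\tau_g<1$. As $j$ is bounded, $e^{-t}P\to0$ exponentially. Also $J$ is finite, because $u(c)\ge u(\bar c)-\lambda\bar c$.

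Since $0\le j<1$, Lemma \ref{lem:suff} applies for every $\psi>1$. Together with the concavity of $U$ and $m(0)=\gamma U'(X(0))$, it shows that every other equilibrium, from any initial stock, satisfies
\begin{equation}\label{eq:strict}
\tilde J+\gamma U(\tilde X(0))<J+\gamma U(X(0))+\lambda_0\big(\tilde k(0)-k(0)\big).
\end{equation}
Our solution is therefore the unique optimal equilibrium from its own $k(0)$.

\paragraph{Step 4: The initial stocks fill an interval.} Take two distinct solutions that stay in $B$. Adding the two versions of \eqref{eq:strict} gives $(\lambda_0-\tilde\lambda_0)(\tilde k(0)-k(0))>0$. Hence $k(0)$ is a single-valued, strictly decreasing function of $\lambda_0\in[\underline\lambda,\infty)$. It is continuous, because $B$ is compact and limits of solutions that stay in $B$ also stay in $B$. By \eqref{eq:close}, it tends to $k_g$ as $\lambda_0\to\infty$. Its range is thus an interval $(k_g,k_g+\varepsilon]$. \qed

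\subsection{Proof of Proposition \ref{prop:area}}\label{pf:area}

Fix a compact $R\subset\cD$. All constants below depend only on $R$ and the primitives. Let $T>1$, and let $Y_0$ be a point at which $\nabla W$ is differentiable and such that $Y(t)=\varphi_t(Y_0)\in R$ for $t\in[0,T]$.

\paragraph{Step 1: Linearization.} The pair $(\varphi_t,\nabla W\circ\varphi_t)$ is the continuously differentiable flow of \eqref{eq:can} composed with $(\mathrm{id},\nabla W)$. It is therefore differentiable at $Y_0$. Since $\varphi_t$ is locally bi-Lipschitz, $D\varphi_t(Y_0)$ is invertible. So $D^2W(Y(t))$ exists and is continuous in $t$.

For every solution $y$ of $\dot y=D\Phi(Y(t))y$, the pair $(y,q)$ with $q=D^2W(Y(t))y$ solves the linearized canonical system \eqref{eq:lin}. Also $\log\det D\varphi_T(Y_0)=\int_0^T\operatorname{div}\Phi\,dt$, by Liouville's formula. With $A=-u''(c)$, direct calculation gives
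\begin{equation}\label{eq:div}
\operatorname{div}\Phi=F'(k)+\frac{\dot X}{X}+\frac{W_{kk}}{A}.
\end{equation}

\paragraph{Step 2: The marginal product.} By \eqref{eq:om}, $p\dot\omega/\omega=\psi z(1/j-1)\ge\psi z(1-j)$. Then \eqref{eq:lam} yields
\begin{equation}\label{eq:mpk}
F'(k)\le1+\frac d{dt}\log\frac{\omega^p}{\lambda}.
\end{equation}

\paragraph{Step 3: The propensity to consume.} Let $Q=-q\cdot y$ and $L=P\cdot y$. By Proposition \ref{prop:flow}(ii), there is a constant $\bar S$ such that $L^2\le\bar SQ$ on $R$. Define
\[
S(t)=e^{t-T}\bar S+\int_t^Te^{t-s}\frac{\lambda^2}{A}\,ds .
\]
This is a weighted average, so it lies between two positive constants. It satisfies $\dot S/S=1-\lambda^2/(AS)$. Integrating \eqref{eq:QL}, with the positive definite form $N$ of \eqref{eq:N}, gives
\[
L(t)=e^{t-T}L(T)-\int_t^Te^{t-s}\frac{\lambda q_1}{A}\,ds,\qquad
Q(t)=e^{t-T}Q(T)+\int_t^Te^{t-s}\Big(\frac{q_1^2}{A}+N(y)\Big)ds .
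\]
By the Cauchy--Schwarz inequality and $L(T)^2\le\bar SQ(T)$,
\[
L(t)^2\le S(t)\Big(Q(t)-\int_t^Te^{t-s}N(y)\,ds\Big).
\]
For each $t$, apply this to the solution with $y(t)=e_1$, for which $L(t)=\lambda$ and $Q(t)=-W_{kk}$. On $R$, $D\Phi$ is bounded and $N$ is uniformly positive definite. So the last integral exceeds a positive constant when $t\le T-1$. Hence, for some constant $b>0$,
\begin{equation}\label{eq:mpc}
1+\frac{W_{kk}}{A}\le\frac{\dot S}{S}-b\,\mathbf 1_{\{t\le T-1\}} .
\end{equation}

\paragraph{Step 4: Conclusion.} Combining \eqref{eq:div}, \eqref{eq:mpk}, and \eqref{eq:mpc},
\[
\operatorname{div}\Phi\le\frac d{dt}\log\frac{SX\omega^p}{\lambda}-b\,\mathbf 1_{\{t\le T-1\}} .
\]
The logarithm is bounded, so $\det D\varphi_T(Y_0)\le ae^{-bT}$ for a constant $a$.

Suppose that $R$ contains the backward orbit of each of its points. Then $R_T=\varphi_{-T}(R)\subset R$, and orbits from $R_T$ stay in $R$ up to time $T$. By Rademacher's theorem, the bound holds almost everywhere on $R_T$. The change of variables formula for Lipschitz maps gives $\operatorname{area}(R)\le ae^{-bT}\operatorname{area}(R)$. Letting $T\to\infty$ shows that $R$ has zero area. \qed

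\subsection{Proof of Corollary \ref{cor:cd}}\label{pf:cd}

We keep $\rho$ general here. Let $\hat k<k^*$ solve $F'(\hat k)=\rho+\bar\tau$. Since $\pi$ increases on $(0,k^*)$, $\tau_g-\bar\tau$ has the sign of $\pi(\hat k)$. Now $\pi(\hat k)=f(\hat k)(1-\alpha\mu)-g$ and $f(\hat k)=\mu^{\alpha/(1-\alpha)}f(k^*)$. Apply Theorems \ref{thm:conv} and \ref{thm:trap}. \qed

\section{Regularity of the Planner's Problem}\label{app:reg}

Let $\underline k<\bar k$ be the zeros of $F$.

\begin{lem}\label{lem:exist}
Every plan and every equilibrium has $\underline k\le k(t)\le\max\{k(0),\bar k\}$. In particular, equilibria are plans. The function $W$ is bounded above on bounded sets. For $\gamma\ge0$, $k_0>0$, and $X_0\ge0$, the supremum of $J+\gamma U(X(0))$ over plans with $k(0)\le k_0$ and $X(0)\ge X_0$ is attained unless it is $-\infty$.
\end{lem}
\begin{proof}
The bounds follow from $dk\le F(k)\,dt$: the stock cannot rise above $\bar k$, and from below $\underline k$ it would reach zero in finite time. They give a bound on $\int_t^{t+1}c$, and hence on $\int_0^\infty e^{-t}c\,dt$, that is uniform over $k(0)\le k_0$. Jensen's inequality then bounds $J$ above.

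In any plan, $V=X^{\psi-1}$ is bounded and $dV\ge\psi(V-k^{\psi-1})\,dt$. So $X$ is at most the power mean in \eqref{eq:X}. Replacing $X$ by that mean raises $G_1$ and yields a plan. Take a maximizing sequence $(Y_n,c_n)$ of this form.

The functions $k_n(t)-t\max F$ are nonincreasing. By Helly's theorem, a subsequence of $k_n$ converges pointwise to some $k$. Then $X_n$ converges pointwise to the power mean $X$ of $k$. The theorem of \citet{Komlos1967} states that a bounded sequence in $L^1$ of a probability space has a subsequence whose Ces\`aro means converge almost everywhere. Applied with the measure $e^{-t}dt$, it gives Ces\`aro means $\bar c_n\to c$.

By Fatou's lemma, $(Y,c)$ satisfies the inequalities that define a plan. These and the initial constraints survive replacing $k$ by its right-continuous version. Since $u'(\infty)=0$, the functions $u(\bar c_n)^+$ are uniformly integrable. Concavity of $u$ and Fatou's lemma then give $J\ge\lim J_n$.
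\end{proof}

\begin{lem}\label{lem:suff}
Let $(Y,P)$ solve \eqref{eq:can} on $[0,\infty)$, with $Y$ in a compact subset of $(0,\infty)^2$, $\lambda>0$, and $m\ge0$. Suppose that $\psi\le2$, or that $j\le1$ throughout. Then for every plan $(\tilde Y,\tilde c)$ and every $T$,
\begin{equation}\label{eq:ver}
\int_0^Te^{-t}\lambda(\tilde c-c+\beta)\,dt\le P(0)\cdot(\tilde Y(0)-Y(0))-e^{-T}P(T)\cdot(\tilde Y(T)-Y(T)),
\end{equation}
where $\beta=F(k)+F'(k)(\tilde k-k)-F(\tilde k)\ge0$. If in addition $J$ is finite and $e^{-t}P\to0$, then
\[
\tilde J-P(0)\cdot\tilde Y(0)\le J-P(0)\cdot Y(0),
\]
with equality only if $\tilde c=c$ and $\tilde k=k$ almost everywhere.
\end{lem}
\begin{proof}
We claim that $\lambda\tilde k^\psi\tilde X^{1-\psi}+mG_2(\tilde Y)$, as a function of $\tilde Y$, lies above its tangent plane at $Y$. For $\psi\le2$ it is convex. In general it is homogeneous of degree one. With $s=(\tilde k/\tilde X)/(k/X)$, the claim reduces to
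\[
s^\psi-1-\psi(s-1)-pj\big(s^{\psi-1}-1-(\psi-1)(s-1)\big)\ge0 .
\]
The left side is affine in $j$, and it is nonnegative at $j=0$. At $j=1$ it equals $s^\psi-ps^{\psi-1}+p-1$, which has its minimum $0$ at $s=1$. This proves the claim.

Thus $P\cdot(G(\tilde Y)-G(Y)-DG(Y)(\tilde Y-Y))\le-\lambda\beta$. Using \eqref{eq:can}, $\lambda>0$, and $m\ge0$, we obtain
\[
d\big[e^{-t}P\cdot(\tilde Y-Y)\big]\le-e^{-t}\lambda(\tilde c-c+\beta)\,dt,
\]
which integrates to \eqref{eq:ver}. For the last statement, use $u(\tilde c)-u(c)\le\lambda(\tilde c-c)$, let $T\to\infty$, and recall that $u$ and $F$ are strictly concave.
\end{proof}

\begin{lem}\label{lem:costate}
Let $1<\psi\le2$. Suppose that a plan with finite $J$ maximizes $J-P_0\cdot Y(0)$ among all plans. Then, after changing $c$ on a null set, it solves \eqref{eq:can} with $P(0)=P_0$. We have $\lambda>0$ and $m\ge0$ for all $t$, and $m>0$ for $t>0$. For each $T$, the continuation of the plan from $T$ maximizes $\tilde J-P(T)\cdot\tilde Y(0)$ among all plans.
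\end{lem}
\begin{proof}
Write
\[
dk=(G_1-c)\,dt-d\zeta_1,\qquad dX=G_2\,dt+d\zeta_2,
\]
with nonnegative measures $d\zeta_i$ on $(0,\infty)$. Let $P$ solve the linear equation $\dot P=P-DG(Y)^\top P$ with $P(0)=P_0$.

Fix $T$. On $(0,T]$, replace $c$ by $c+\varepsilon h$ and $d\zeta_i$ by $d\zeta_i+\varepsilon\,d\eta_i$. Here $h$ is bounded, the $d\eta_i$ are finite signed measures, and nonnegativity is preserved for small $\varepsilon>0$. Replace $Y(T)$ by $Y(T)+\varepsilon y_T$ and solve the state equation backward. The path lies in a compact subset of $(0,\infty)^2$, so by Gronwall's inequality the new path is $Y+\varepsilon y+o(\varepsilon)$ uniformly, where $y$ solves the linearized equation. Integration by parts gives
\begin{equation}\label{eq:parts}
P_0\cdot y(0)=e^{-T}P(T)\cdot y_T+\int_{(0,T]}e^{-t}\big(\lambda h\,dt+\lambda\,d\eta_1+m\,d\eta_2\big).
\end{equation}

First take $y_T=0$ and keep the plan after $T$. Optimality and \eqref{eq:parts} give the following.
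\begin{itemize}
\item Taking $h=0$ and $d\eta_i\ge0$ shows that $\lambda,m\ge0$.
\item Taking $h=0$ and $d\eta_i=-d\zeta_i$ shows that $\lambda\,d\zeta_1=m\,d\zeta_2=0$.
\item Taking $h=\mathbf 1_E$ and $d\eta_i=0$ shows, by monotone convergence, that $u'(c)\le\lambda$ almost everywhere. So $c>0$ and $\lambda>0$ almost everywhere.
\item Taking $h=-\mathbf 1_E$ with $E\subset\{c>1/n\}$ then shows that $u'(c)=\lambda$ almost everywhere.
\end{itemize}

The equation for $m$ is linear with forcing term $(\psi-1)\lambda C/X$, which is positive almost everywhere. So $m>0$ for $t>0$. Suppose that $\lambda(t_1)=0$. Since $P$ solves a linear equation and is not identically zero, $m(t_1)>0$. Then $\dot\lambda=\lambda(1-F'(k)+\psi z)-\psi zmX/k$ makes $\lambda$ negative just after $t_1$, a contradiction. Thus $\lambda>0$ everywhere, both measures $d\zeta_i$ vanish, and \eqref{eq:can} holds.

Finally, let $J_T$ be the value of the continuation from $T$, and take any plan with finite $\tilde J$. After $T$, use the mixture of the two with weight $\varepsilon$ on the latter. Before $T$, keep $c$ and solve backward, with $y_T=\tilde Y(0)-Y(T)$. Optimality, concavity of $u$, and \eqref{eq:parts} give $\tilde J-J_T\le P(T)\cdot(\tilde Y(0)-Y(T))$.
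\end{proof}

\paragraph{The linearized system.} Along a solution of \eqref{eq:can}, with $A=-u''(c)$, variations $(y,q)$ of $(Y,P)$ satisfy
\begin{equation}\label{eq:lin}
\dot y=DG\,y+\frac{q_1}{A}e_1,\qquad \dot q=q-DG^\top q-(\lambda D^2G_1-mD^2G_2)y .
\end{equation}
Hence $Q=-q\cdot y$ and $L=P\cdot y$ satisfy
\begin{equation}\label{eq:QL}
\dot Q=Q-\frac{q_1^2}{A}-N(y),\qquad \dot L=L+\frac{\lambda q_1}{A},
\end{equation}
where
\begin{equation}\label{eq:N}
N(y)=-\lambda F''(k)y_1^2+\psi z\big[(\psi-1)\lambda k+(2-\psi)mX\big]\Big(\frac{y_1}k-\frac{y_2}X\Big)^2 .
\end{equation}
For $1<\psi\le2$, $\lambda>0$, and $m\ge0$, the form $N$ is positive definite.

\begin{proof}[Proof of Proposition \ref{prop:flow}]
\emph{Part (i).} If a plan with finite $J$ maximizes $J-P\cdot Y(0)$, where $\lambda,m\ge0$, then $P$ is a supergradient of $W$ at $Y(0)$. This is immediate from the definition of $W$.

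Conversely, let $P$ be a supergradient at a point $Y$ where $W$ is finite. Monotonicity of $W$ gives $\lambda,m\ge0$. Fix a plan that attains $W(Y)$, using Lemma \ref{lem:exist}. It maximizes $J-P\cdot Y(0)$, and $P\cdot Y(0)=P\cdot Y$. By Lemma \ref{lem:costate}, $\lambda(t)=u'(c(t))>0$. The fixed plan thus determines $\lambda(0)$ and $\dot\lambda(0)$, and hence $m(0)$ by \eqref{eq:lam}. So $W$ has at most one supergradient at any point.

The superdifferential of a proper concave function is nonempty and bounded exactly on the interior of its domain. If it is a singleton throughout that interior, the function is continuously differentiable there \citep[Theorems 23.4, 25.1, and 25.5]{Rockafellar1970}. Therefore $W$ is continuously differentiable on $\cO$, and every point with a supergradient lies in $\cO$. The constant pair $(Y^*,u'(c^*)(1,-1))$ solves \eqref{eq:can}, so Lemma \ref{lem:suff} completes (i).

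\emph{Parts (ii) and (iii).} For $Y\in\cD$, the equality $P\cdot Y(0)=P\cdot Y$ forces $Y(0)=Y$. By Lemma \ref{lem:costate} and the proof of (i), the solution of \eqref{eq:can} from $(Y,\nabla W(Y))$ exists for all $t\ge0$, stays in $\cD$, and has $P(t)=\nabla W(Y(t))$.

We claim that each $Y\in\cD$ has a neighborhood and a constant $b>0$ such that, for any two points in the neighborhood, the differences of states and gradients satisfy
\[
-\Delta P\cdot\Delta Y\ge b\big(|\Delta P|^2+|\Delta Y|^2\big).
\]
Otherwise there are pairs of distinct points tending to $Y$ along which the left side divided by $|\Delta P|^2+|\Delta Y|^2$ tends to zero. Along a subsequence, the normalized differences of the corresponding solutions of \eqref{eq:can} converge to a nonzero solution $(y,q)$ of \eqref{eq:lin} with $Q(0)=0$. Concavity of $W$ gives $Q(t)\ge0$ for all $t\ge0$. By \eqref{eq:QL}, this forces $q_1\equiv0$ and $y\equiv0$. The equation for $q_1$ then gives $q_2\equiv0$, because $\partial G_2/\partial k\ne0$. This contradiction proves the claim, which implies (ii). Since $\Phi$ is now locally Lipschitz, its orbits are unique, and (iii) follows.

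\emph{Part (iv).} Let $v(k_0)$ be the supremum of $J+\gamma U(X(0))$ over plans with $k(0)\le k_0$. It is concave and nondecreasing. It is finite for $k_0>k_{\min}$: mixing an equilibrium from a smaller stock with a small weight on the constant plan at $Y^*$ keeps $c$ away from zero. So $v$ has a supergradient $\lambda_0\ge0$ at $k_0$.

A plan that attains $v(k_0)$ maximizes $J+\gamma U(X(0))-\lambda_0k(0)$ among all plans, and $\lambda_0(k_0-k(0))=0$. Mixing it with any other plan and letting the weight on the latter vanish shows that it also maximizes $J-\lambda_0k(0)+m_0X(0)$, where $m_0=\gamma U'(X(0))$. By Lemma \ref{lem:costate}, $\lambda_0>0$, so $k(0)=k_0$, and the plan solves \eqref{eq:can}. It is therefore an equilibrium. It is optimal because every equilibrium is a plan. For $t>0$ it lies in $\cD$, with $P(t)=\nabla W(Y(t))$.

For uniqueness, consider the midpoint of two optimal equilibria, which is a plan. Strict concavity of $u$ shows that they have the same $c$. If their capital paths differed, strict concavity of $F$ would leave the midpoint with unused output, and giving it to workers would raise welfare. So they have the same $k$, and they coincide by Proposition \ref{prop:saver}.
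\end{proof}

\end{document}
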